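\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,tikz}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{adden}[thm]{Addendum}
\theoremstyle{definition}
\newtheorem{de}[thm]{Definition}
\newcommand{\R}{\mathbb R}
\newcommand{\HH}{\mathrm H}
\DeclareMathOperator{\Int}{int}
\DeclareMathOperator{\tb}{tb}

\begin{document}
\title{Exotic smoothings of open 2--handlebodies from one cork}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Gompf proved that the interior of a 4--dimensional 2--handlebody, which may be infinite or nonorientable, always has an exotic smoothing, and that mild homotopical hypotheses give infinitely or uncountably many. We give a short proof. The Akbulut cork determines a topological embedding of a 2--handle into itself. Using many copies of this one map, we produce open subsets of the handlebody whose minimal genera, in all orientable covers, are at least any prescribed weighted $\ell^1$--norm. The argument needs neither Stein structures on Casson handles nor the Taylor invariant.
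\end{abstract}
\maketitle

\section{Introduction}

Many open 4--manifolds, beginning with $\R^4$, carry uncountably many smooth structures, and it is a long-standing question whether they all carry more than one. The methods that work for $\R^4$ usually need a finiteness or definiteness hypothesis. Gompf avoided such hypotheses by studying the genera of embedded surfaces, and obtained the following result.

\begin{thm}[{Gompf \cite[Theorem~1.2]{MinGen}}]\label{exotic}
Let $X$ be a connected, smooth, open 4--manifold with a proper Morse function $X\to[0,\infty)$ whose indices are at most 2.
\begin{itemize}
\item[a)] $X$ has an exotic smoothing.
\item[b)] If $\HH_2(X)\ne0$, or if $X$ is not a $K(\pi,1)$, then its smoothings realize infinitely many diffeomorphism types.
\item[c)] If $\HH_2(X)$ has infinite rank, then they realize uncountably many.
\end{itemize}
\end{thm}

\noindent The original proof replaces 2--handles by Casson handles, which are given Stein structures with prescribed Chern cocycles as in \cite{Ann}. It then takes common refinements of these, inductively over a nest of subhandlebodies, so that the adjunction inequality controls a filtration of $\HH_2$ by genus and self-intersection. The aspherical case of (a) requires a second theory, that of Taylor's invariant \cite{T}, which rests on gauge theory for closed spin manifolds. Later work on the genus functions of open 4--manifolds also uses Casson handles \cite{B} or generalizations of them \cite{Eli}. We know of no other proof of the theorem.

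The proof given here runs as follows. A 2--handle contains a copy of the Akbulut cork $W$, which in turn contains a topological 2--handle with the same attaching region. Shrinking many parallel slabs of each 2--handle of $X$ in this way carries $X$ homeomorphically onto an open subset $U\subset X$. We never examine the smooth structure of $U$. We only use that each oriented cover of $U$ lies in an ordinary handlebody in which the corks have raised the Thurston--Bennequin invariants. This gives one linear lower bound for the genera of all surfaces (Main Lemma~\ref{main}), with no induction and no restriction on self-intersection. Parts (b) and (c) then take a paragraph each. Part (a) follows from the same lemma, since it shows that $U$ cannot contain the trace of a certain topologically slice knot. The deep inputs are the adjunction inequality for compact Stein domains and three standard theorems of Freedman and Quinn. Both of these theories also underlie the original proof.

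The ingredients have the following sources. Applying the adjunction inequality in a cover, choosing rotation numbers after the surface is given, and preparing each handle for both orientations are ideas from \cite{MinGen}. The cork is Akbulut's \cite{A}, and its Legendrian description is due to Akbulut and Matveyev \cite{AM}. The closest earlier construction is the $W^+$--modification of Akbulut and Yasui, who used it to produce exotic compact manifolds. For compact, oriented handlebodies, Lemmas~\ref{cork} and~\ref{insert} below are essentially \cite[Propositions~4.5 and~4.7]{AY}; we include direct proofs. Our contribution is to notice that this finite modification, regarded as a self-embedding, can do the work of the Casson handles in Theorem~\ref{exotic}, and to deduce all three parts from one lemma.

Section~\ref{Prelim} states the results that we quote and describes the cork. Section~\ref{Raise} proves the main lemma, and Section~\ref{Count} proves Theorem~\ref{exotic}. Gompf also showed that the smoothings in (b) and (c) can be taken to be Stein when $X$ is orientable. Addendum~\ref{stein} recovers this supplement from an earlier theorem of his \cite{JSG}. That theorem does use Casson handles, but it plays no role in our proof of Theorem~\ref{exotic}.

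\section{Preliminaries}\label{Prelim}

Homology has integer coefficients. A \emph{surface} $F$ is always closed, connected, oriented and smoothly embedded. We write $g(F)$ for its genus, and call it \emph{essential} if $[F]\ne0$. In a connected smooth 4--manifold, every 2--dimensional homology class is represented by a surface.

A \emph{2--handlebody} is a locally finite 4--dimensional handlebody $H$ with handles of index at most 2, attached in order of index. The union of its 0-- and 1--handles is its \emph{1--skeleton}. A manifold $X$ as in Theorem~\ref{exotic} is the interior of a 2--handlebody; see \cite[Appendix]{yfest} for the case of infinitely many critical points. Covers of 2--handlebodies are again 2--handlebodies. Since there are no 3--handles, $\HH_2(H)$ is a subgroup of the free abelian group on the 2--handles. Thus, a surface has a unique expression
\[
[F]=\sum_h a_h\,h ,
\]
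where $a_h$ is the intersection number of $F$ with a cocore of the 2--handle $h$.

\begin{de}
A \emph{Legendrian handlebody} is an oriented 2--handlebody whose 1--skeleton is built from standard balls by attaching Weinstein 1--handles, and whose attaching circles are Legendrian in the resulting contact boundary. The \emph{slack} of a 2--handle $h$ is the integer
\[
s(h)=(\text{contact framing})-(\text{attaching framing})-1 .
\]
\end{de}

\noindent Every oriented 2--handlebody has such a structure, because a small isotopy makes its attaching link Legendrian. (We apply the inverse isotopy to the structure on the 1--skeleton, so that the 2--handles stay where they are.) Legendrian structures pass to covers, subhandlebodies and boundary sums, with unchanged slacks. See \cite[Chapter~11]{GS} for background.

Our gauge-theoretic input is the following theorem, which is stated in this form in \cite[Theorems~3.2--3.4]{AY}. Note that it includes the case of spheres.

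\begin{thm}[\cite{E,Ann,LM,AM}]\label{adj}
A compact, connected Legendrian handlebody with all slacks zero is a Stein domain. Its Chern class $c_1$ is represented by the cocycle assigning to each 2--handle the rotation number of its attaching circle. Every essential surface in it satisfies
\[
2g(F)-2\ge F\cdot F+|\langle c_1,[F]\rangle| .
\]
\end{thm}

\begin{cor}\label{slack}
In a possibly infinite Legendrian handlebody with nonnegative slacks, every essential surface satisfies
\[
2g(F)-2\ge F\cdot F+\sum_h s(h)\,|a_h| .
\]
\end{cor}

\begin{proof}
Pass to a finite, connected subhandlebody containing $F$, and orient the 2--handles so that each $a_h\ge0$. A zig-zag lowers the contact framing by 1, and changes the rotation number by $\pm1$ with either sign available. Add $s(h)$ zig-zags to the attaching circle of each $h$, using the same sign everywhere. All slacks become zero. For the two choices of sign, the values of $\langle c_1,[F]\rangle$ differ by $2\sum s(h)a_h$, so one of them has absolute value at least $\sum s(h)a_h$.
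\end{proof}

From topological 4--manifold theory we quote three facts.

\begin{thm}[Freedman, Quinn]\label{top}\leavevmode
\begin{itemize}
\item[a)] A diffeomorphism between the boundaries of two compact, contractible, smooth 4--manifolds extends to a homeomorphism between them \cite{F,Bo}.
\item[b)] If a knot has Alexander polynomial 1, then it is topologically slice. That is, its trace, made by attaching a 0--framed 2--handle to the 4--ball along the knot, embeds topologically in $S^4$ \cite[11.7B]{FQ}.
\item[c)] A connected, noncompact topological 4--manifold, possibly with boundary, is smoothable \cite{Q}, \cite[8.2]{FQ}.
\end{itemize}
\end{thm}

We now describe the cork. Let $B=D^2\times D^2$ be a 2--handle, with attaching region $V=S^1\times D^2$ and attaching circle $\gamma=S^1\times\{0\}$. Corners are smoothed without comment.

\begin{lem}\label{cork}
There is a compact, smooth, codimension--0 submanifold $W\subset B$ containing a collar of $V$, and an orientation of $B$, with the following properties.
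\begin{itemize}
\item[a)] $W$ is a Legendrian handlebody with a single 2--handle, which has slack 1 and is disjoint from $V$. The circle $\gamma$ is Legendrian, and its contact framing is the product framing of $V$.
\item[b)] There is a topological embedding $e\colon B\to W$ that is the identity on $V$.
\end{itemize}
\end{lem}

\begin{figure}[ht]
\centering
\begin{tikzpicture}[xscale=1,yscale=0.7]
\draw[dashed] (0,-1.3)--(0,3.5);
\draw[dashed] (7,-1.3)--(7,3.5);
\draw[thick] (0,3)--(0.5,3) to[out=0,in=180] (2,2)--(3.2,2) to[out=0,in=180] (5.6,1);
\draw[thick] (0,2)--(0.5,2) to[out=0,in=180] (2,3)--(7,3);
\draw[thick] (0,0)--(3.2,0) to[out=0,in=180] (5.6,1);
\draw[thick] (3.2,1) to[out=0,in=180] (5.6,2)--(7,2);
\draw[thick] (3.2,1) to[out=0,in=180] (5.6,0)--(7,0);
\draw[thick,->] (6.2,3)--(6.4,3);
\draw[thick,->] (6.2,2)--(6.4,2);
\draw[thick,->] (6.4,0)--(6.2,0);
\draw (0,-0.8)--(7,-0.8);
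\node at (7.4,2) {$\kappa$};
\node at (7.4,-0.8) {$\gamma$};
\end{tikzpicture}
\caption{Fronts in $\partial(S^1\times D^3)$. The dashed lines are the feet of the 1--handle. At each crossing, the strand of smaller slope is in front.}
\label{fig}
\end{figure}

\begin{proof}
Identify a collar $V\times[0,1]$ of $V=V\times\{0\}$ with $S^1\times D^3$. Let $\kappa\subset V\times\{1\}$ be the Mazur pattern, drawn as a Legendrian front in Figure~\ref{fig} (cf.\ \cite{AM,CFHH}). The horizontal direction in the figure is the $S^1$ factor. So $\gamma$ appears as the horizontal strand, and its contact framing is the product framing. The knot $\kappa$ has winding number 1. It has three crossings, all positive, and one left cusp, so $\tb(\kappa)=3-1=2$.

The closure $B'$ of the complement of the collar is a 4--ball, in whose boundary $V\times\{1\}$ is an unknotted, untwisted solid torus. As a knot in $\partial B'$, the curve $\kappa$ is therefore the planar closure of its diagram, up to reflection. The top strand closes up to a kink. Removing the kink leaves a diagram with two crossings, so $\kappa$ is unknotted in $\partial B'$. Let $W$ be the union of the collar with a tubular neighborhood of a smooth disk in $B'$ bounded by $\kappa$. Then $W$ is $S^1\times D^3$ with a 0--framed 2--handle attached along $\kappa$, and the slack is $2-0-1=1$. Orienting $B$ to agree with this description proves (a).

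As a Kirby diagram, $W$ consists of the 0--framed unknot $\kappa$ and a dotted unknot $m$ encircling its three strands. The solid torus $V$ is the one glued in by 0--surgery on $m$, and $\gamma$ is a 0--framed meridian of $m$. Exchanging the dot and the 0 gives a manifold $W'$ with the same boundary. Both $W$ and $W'$ are contractible, since $m$ and $\kappa$ have linking number $\pm1$. In $W'$, the 2--handle attached along $m$, turned upside down, is a copy of $B$ whose attaching region is $V$ with its product framing. By Theorem~\ref{top}(a), the identity $\partial W'\to\partial W$ extends to a homeomorphism $W'\to W$. Let $e$ be its restriction to this copy of $B$.
\end{proof}

\section{Raising minimal genera}\label{Raise}

A \emph{slab} in a 2--handle $h=D^2\times D^2$ is a subset $D\times D^2$, where $D$ is a smooth disk in the interior of the core, together with a diffeomorphism $D\cong D^2$. This identifies the slab with $B$, and so orients it. Either orientation can be arranged, by reflecting $D^2$. To \emph{trim} a slab is to delete from it the points that lie outside its copy of $W$.

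\begin{lem}\label{insert}
In each 2--handle $h$ of a Legendrian handlebody, trim $n(h)\ge0$ disjoint slabs that are oriented compatibly with the handlebody. The resulting submanifold $S$ is a Legendrian handlebody. Its 2--handles are those of the copies of $W$, together with one handle $h'$ for each $h$. The handles $h$ and $h'$ have a common cocore, and $s(h')=s(h)+n(h)$.
\end{lem}

\begin{proof}
Let $L$ be the attaching circle of $h$. In the core of $h$, join each of the $n(h)$ small disks to $L$ by a band, keeping the bands disjoint. The closure of the rest of the core is a disk $\Delta$. Now take products with $D^2$. Each band becomes a 1--handle joining the old 1--skeleton to a copy of $W$, with feet centered on $L$ and $\gamma$. The disk $\Delta$ becomes a 2--handle $h'$, whose cocores are cocores of $h$. It is attached along $L\#\gamma\#\cdots\#\gamma$, with the sum of the attaching framing of $L$ and the product framings of the copies of $\gamma$.

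Take the new 1--handles to be Weinstein handles and the sums to be Legendrian connected sums. The contact framing of a Legendrian sum of two knots exceeds the sum of their contact framings by 1. (This is the local computation behind the formula $\tb(L_1\#L_2)=\tb(L_1)+\tb(L_2)+1$ \cite{EH}: in a front, the sum removes a pair of cusps.) The contact and product framings of $\gamma$ agree by Lemma~\ref{cork}(a), so each copy of $\gamma$ raises the slack by 1.
\end{proof}

Now let $X$ be the interior of a connected 2--handlebody $H$, not necessarily finite or orientable. A \emph{weight} $w$ assigns a nonnegative integer to each 2--handle of $H$. We also write $w$ for its pullback to any cover.

\begin{lem}[Main Lemma]\label{main}
For every weight $w$, there is an open subset $U\subset X$ that is homeomorphic to $X$ and whose inclusion is a homotopy equivalence, such that its preimage $\widetilde U$ in each connected, orientable cover $\widetilde H$ of $H$ has the following properties.
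\begin{itemize}
\item[a)] With either orientation, $\widetilde U$ embeds smoothly, preserving orientation, in the interior of a Legendrian handlebody with nonnegative slacks.
\item[b)] Every surface $F\subset\widetilde U$, with $[F]=\sum a_hh$ in $\HH_2(\widetilde H)$, satisfies
\[
g(F)\ge\sum_h w(h)\,|a_h| .
\]
\end{itemize}
\end{lem}

\begin{proof}
Let $\widehat H$ be the orientation double cover of $H$ with its tautological orientation. (If $H$ is orientable, this consists of two oppositely oriented copies of $H$.) Fix a Legendrian structure on $\widehat H$. For each 2--handle $h$ of $H$, choose $n(h)\ge0$ so that
\[
s(\hat h)+n(h)\ge 2w(h)\qquad\text{for both lifts $\hat h$ of $h$.}
\]
Choose $2n(h)$ disjoint slabs in $h$, with $n(h)$ of each orientation.

Define $f\colon H\to H$ to be the map $e$ of Lemma~\ref{cork} on each slab, and the identity elsewhere. The slabs form a locally finite family, and $e$ fixes the frontier $V$ of each, so $f$ is continuous and injective. By invariance of domain, it maps $X$ homeomorphically onto an open subset $U\subset X$. Straight-line homotopies in the slabs show that $f$ is homotopic to the identity, so the inclusion of $U$ is a homotopy equivalence.

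Choose an orientation of $\widetilde H$. It determines an orientation-preserving covering from $\widetilde H$ to a component of $\widehat H$, by which we pull back the Legendrian structure. In each 2--handle lying over $h$, exactly $n(h)$ of the lifted slabs are oriented compatibly with $\widetilde H$. Trim these, and leave the others alone. By Lemma~\ref{insert}, we obtain a Legendrian handlebody $S\subset\widetilde H$ in which each $s(h')\ge2w(h)$ and all other slacks are 1. Since $U$ meets every slab inside its copy of $W$, the open set $\widetilde U$ lies in $\Int S$. This proves (a).

For (b), we may assume $[F]\ne0$. Choose the orientation of $\widetilde H$ so that $F\cdot F\ge0$, and form the corresponding $S$. As $h$ and $h'$ share a cocore, the coefficient of $h'$ in $[F]\in\HH_2(S)$ is $a_h$. Hence, $F$ is essential in $S$, and Corollary~\ref{slack} gives $2g(F)-2\ge\sum 2w(h)|a_h|$.
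\end{proof}

The next statement is not needed for Theorem~\ref{exotic}. With it, the proofs of (b) and (c) below produce Stein smoothings whenever $X$ is orientable.

\begin{adden}\label{stein}
If $X$ is orientable, then $U$ can be chosen to admit a Stein structure.
\end{adden}

\begin{proof}
Apply Lemma~\ref{main}(a) to the trivial cover. After we add zig-zags, Eliashberg's theorem for possibly infinite handlebodies \cite{E,yfest} makes $U$ an open subset of a Stein surface. So $U$ is a complex surface. Theorem~2.4 of \cite{JSG} states that if a 2--handlebody interior is topologically embedded in a complex surface, then after a topological ambient isotopy, its core 2--complex is the core of a Stein open subset homeomorphic to that interior. Applied to the homeomorphism $X\to U$, this gives a Stein open subset $U'\subset U$ that is homeomorphic to $X$ and whose inclusion is a homotopy equivalence. The conclusions of Lemma~\ref{main} pass from $U$ to $U'$.
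\end{proof}

\section{Counting smoothings}\label{Count}

Write $X=\Int H$ as above. Each $U$ from Lemma~\ref{main} is a smooth manifold homeomorphic to $X$, so it determines a smoothing of $X$. By the \emph{minimal orientable cover} of a connected manifold, we mean the manifold itself if it is orientable, and its orientation double cover otherwise. Since $\HH_2(X)$ is torsion free, the transfer embeds it in the homology of this cover of $X$.

\begin{proof}[Proof of Theorem~\ref{exotic}(b)]
For a smooth manifold $Y$ homeomorphic to $X$, let $\widetilde Y$ be its minimal orientable cover if $\HH_2(X)\ne0$, and its universal cover otherwise. Then $\HH_2(\widetilde Y)\ne0$. In the first case, this follows from the transfer. In the second, it holds because $\widetilde Y$ is homotopy equivalent to a simply connected 2--complex that is not contractible. The least genus of an essential surface in $\widetilde Y$ is therefore a finite number $\mu(Y)$, and it is a diffeomorphism invariant of $Y$ (cf.\ \cite{MinGen,DHHRS}). For the constant weight $w=n$, Lemma~\ref{main}(b) gives $\mu(U)\ge n$. Thus, $\mu$ takes infinitely many values.
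\end{proof}

\begin{proof}[Proof of Theorem~\ref{exotic}(c)]
Let tildes denote minimal orientable covers. Given any sequence $Y_1,Y_2,\dots$ of smooth manifolds homeomorphic to $X$, we find a $U$ diffeomorphic to none of them. Since $\HH_2(\widetilde Y_n)$ has infinite rank, $\widetilde Y_n$ contains $2n$ surfaces with linearly independent classes. Let $g_n$ be the largest of their genera. List the 2--handles of $H$ as $h_1,h_2,\dots$, and apply Lemma~\ref{main} with
\[
w(h_m)=1+\max\{g_1,\dots,g_m\}.
\]
A surface of genus at most $g_n$ in $\widetilde U$ then has coefficient zero on every lift of every $h_m$ with $m\ge n$. Such surfaces span a group of rank at most $2(n-1)$, so $U$ is not diffeomorphic to $Y_n$.
\end{proof}

For the remaining part, let $K$ be the positive, untwisted Whitehead double of the right-handed trefoil, and let $T$ be its trace. The knot $K$ has Alexander polynomial 1, and it has a Legendrian representative with $\tb=1$ \cite{R,AM}. In particular, $T$ is a Legendrian handlebody with slack zero. Let $\overline T$ denote $T$ with the opposite orientation. The next lemma is a form of the slice--Bennequin inequality in Stein manifolds \cite{AM}; a similar argument for closed manifolds appears in \cite{MMP}.

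\begin{lem}\label{trace}
There is no smooth, orientation-preserving embedding of $\overline T$ in the interior of a Legendrian handlebody $S$ with nonnegative slacks.
\end{lem}

\begin{proof}
Suppose there is one. We may assume $S$ is compact and connected. The boundary sum $S\natural T$ is a Legendrian handlebody with nonnegative slacks. Its interior contains $\overline T$ and a slightly shrunken copy of $T$. These are disjoint and have connected boundaries, so we can join them by a thickened arc to embed $\overline T\natural T$.

Now $\overline T\natural T$ is obtained from the 4--ball by attaching 0--framed 2--handles along the split union of $K$ and its mirror image. This link bounds a smooth annulus in the 4--ball, since one band move turns it into the ribbon knot $K\#-K$. Capping the annulus with the two cores gives a sphere of self-intersection 0. It is essential in $S\natural T$, because its class projects to a generator of the second summand of $\HH_2(S)\oplus\HH_2(T)$. Corollary~\ref{slack} now gives the contradiction $-2\ge0$.
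\end{proof}

\begin{proof}[Proof of Theorem~\ref{exotic}(a)]
Take $U$ from Lemma~\ref{main}, for any weight. Then $T$ does not embed smoothly in $U$. Indeed, $T$ is simply connected, so an embedding would lift to the universal cover $\widetilde U$. For one orientation of $\widetilde U$, the lift would be an orientation-preserving embedding of $\overline T$, contradicting Lemmas~\ref{main}(a) and~\ref{trace}.

On the other hand, some smoothing of $X$ does contain $T$, by a construction of Gompf \cite{infR4}, \cite[Exercise~9.4.23]{GS}. Theorem~\ref{top}(b) embeds $T$ topologically in $S^4$. After shrinking $T$ along a collar, we may assume that its boundary is bicollared and that it misses a point. We can then place it in a chart of $X$. The manifold $X-\Int T$ is connected and noncompact, so it is smoothable by Theorem~\ref{top}(c). Smoothings of the 3--manifold $\partial T$ are unique up to isotopy, so we can glue $T$ back in with its own smooth structure. The result is a smooth manifold $Y$, homeomorphic to $X$, in which $T$ is smoothly embedded.

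Thus, $U$ and $Y$ are not diffeomorphic, and at least one of them is not diffeomorphic to $X$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{A} S. Akbulut, \emph{A fake compact contractible 4--manifold}, J. Differential Geom. 33 (1991), 335--356.

\bibitem{AM} S. Akbulut and R. Matveyev, \emph{Exotic structures and adjunction inequality}, Turkish J. Math. 21 (1997), 47--53.

\bibitem{AY} S. Akbulut and K. Yasui, \emph{Cork twisting exotic Stein 4--manifolds}, J. Differential Geom. 93 (2013), 1--36; arXiv:1102.3049.

\bibitem{B} J. Bennett, \emph{Exotic smoothings via large $\R^4$'s in Stein surfaces}, Algebr. Geom. Topol. 16 (2016); arXiv:1410.6454.

\bibitem{Bo} S. Boyer, \emph{Simply-connected 4--manifolds with a given boundary}, Trans. Amer. Math. Soc. 298 (1986), 331--357.

\bibitem{CFHH} T. Cochran, B. Franklin, M. Hedden and P. Horn, \emph{Knot concordance and homology cobordism}, Proc. Amer. Math. Soc. 141 (2013), 2193--2208.

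\bibitem{DHHRS} M. Davis, K. Hayden, J. Huang, D. Ruberman and N. Sunukjian, \emph{Exotic aspherical 4--manifolds}, preprint (2024).

\bibitem{Eli} S. Eli, \emph{Irreducible proper 2--knots from exotic open 2--handles}, arXiv:2607.19481.

\bibitem{E} Y. Eliashberg, \emph{Topological characterization of Stein manifolds of dimension $>2$}, Internat. J. Math. 1 (1990), 29--46.

\bibitem{EH} J. Etnyre and K. Honda, \emph{On connected sums and Legendrian knots}, Adv. Math. 179 (2003), 59--74.

\bibitem{F} M. Freedman, \emph{The topology of four-dimensional manifolds}, J. Differential Geom. 17 (1982), 357--453.

\bibitem{FQ} M. Freedman and F. Quinn, \emph{Topology of 4--manifolds}, Princeton Math. Series 39, Princeton Univ. Press, 1990.

\bibitem{infR4} R. Gompf, \emph{An infinite set of exotic $\R^4$'s}, J. Differential Geom. 21 (1985), 283--300.

\bibitem{Ann} R. Gompf, \emph{Handlebody construction of Stein surfaces}, Ann. of Math. 148 (1998), 619--693.

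\bibitem{JSG} R. Gompf, \emph{Stein surfaces as open subsets of $\mathbb C^2$}, J. Symplectic Geom. 3 (2005), 565--587.

\bibitem{yfest} R. Gompf, \emph{Constructing Stein manifolds after Eliashberg}, in: New perspectives and challenges in symplectic field theory, CRM Proc. Lecture Notes 49, Amer. Math. Soc., 2009; arXiv:0810.4511.

\bibitem{MinGen} R. Gompf, \emph{Minimal genera of open 4--manifolds}, Geom. Topol. 21 (2017), 107--155; arXiv:1309.0466.

\bibitem{GS} R. Gompf and A. Stipsicz, \emph{4--manifolds and Kirby calculus}, Grad. Studies in Math. 20, Amer. Math. Soc., 1999.

\bibitem{LM} P. Lisca and G. Mati\'c, \emph{Tight contact structures and Seiberg--Witten invariants}, Invent. Math. 129 (1997), 509--525.

\bibitem{MMP} C. Manolescu, M. Marengon and L. Piccirillo, \emph{Relative genus bounds in indefinite four-manifolds}, Math. Ann. 390 (2024).

\bibitem{Q} F. Quinn, \emph{Ends of maps III: dimensions 4 and 5}, J. Differential Geom. 17 (1982), 503--521.

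\bibitem{R} L. Rudolph, \emph{An obstruction to sliceness via contact geometry and ``classical'' gauge theory}, Invent. Math. 119 (1995), 155--163.

\bibitem{T} L. Taylor, \emph{An invariant of smooth 4--manifolds}, Geom. Topol. 1 (1997), 71--89.

\end{thebibliography}
\end{document}
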